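\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Cr}{\mathbb C_{\mathrm{right}}}
\newcommand{\HH}{\mathfrak H}
\newcommand{\cc}{\mathfrak c}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title{A short proof of the Trotter--Kato product formula for unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Keywords:} Trotter--Kato product formula, unitary groups, form sums,
monotone convergence, Poisson formula

\medskip
\noindent{\bf Subject classification:} Primary 47D03, 47A55; Secondary 47B25, 81Q30

\medskip
\noindent{\bf Abstract:}
Exner and Neidhardt proved that
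\[
\lim_{n\to\infty}\int_0^T\big\|\big(e^{-itA/n}e^{-itB/n}\big)^nh-e^{-itC}h\big\|^2dt=0
\]
whenever the self-adjoint operators $A,B\ge0$ have a densely defined form sum $C$.
We give a short proof which assumes neither Kato's nor Chernoff's product formula and
needs no theory of boundary values. It rests on two observations. By Poisson's formula,
the difference quotient of the symmetrized product is monotone in the real time step.
By Cauchy's theorem, the $L^2$-error at imaginary times is the integral of a scalar
function over a semicircle. The method also covers holomorphic Kato functions.

\section{Introduction}

This note gives an elementary and self-contained proof of the product formula for unitary
groups found by Exner and Neidhardt \cite{EN}. Such formulas underlie the time-slicing
definition of Feynman integrals \cite{JL}, where form sums are needed to admit
singular potentials.

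We begin with the results on which the known proofs depend. Let $A$ and $B$ be
non-negative self-adjoint operators in a Hilbert space $\HH$ with a densely defined form
sum $C$. If $A+B$ is essentially self-adjoint, Trotter's theorem \cite{Tr} gives
\begin{equation}\label{eq:TK}
\slim_{n\to\infty}\big(e^{-zA/n}e^{-zB/n}\big)^n=e^{-zC}
\end{equation}
for $\re z\ge0$. Chernoff \cite{Ch} reduced the convergence of powers $F(s/n)^n$ of
contractions to the strong resolvent convergence of $(I-F(\tau))/\tau$ as $\tau\to+0$.
Kato \cite{Ka78} verified this criterion for arbitrary form sums by a priori estimates and
weak compactness, see also \cite[Section 18]{Si17}. He thus obtained \eqref{eq:TK} for
$z>0$, and Vitali's theorem extends it to $\Cr:=\{z\in\mathbb C:\re z>0\}$.

Less is known on the imaginary axis. Ichinose \cite{Ic} and Lapidus \cite{La} proved
strong convergence after replacing the exponentials by other functions. For the
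exponentials themselves, a lemma of Feldman \cite{Fe}, see \cite[Lemma 2]{Ca}, turns
convergence in $\Cr$ into weak-$*$ convergence of boundary values. Convergence in $L^2$
with respect to time was obtained by Exner and Ichinose \cite{EI} for the Zeno product, by
Cachia \cite{Ca} for the arithmetic mean of two groups, and in \cite{EN} for the Trotter
product; see also the subsequent paper of Exner, Neidhardt and Zagrebnov \cite{ENZ}.

The proof in \cite{EN} starts from Kato's resolvent convergence, carries it to the
boundary by the theorems of Vitali, Fatou and Feldman, and ends with Chernoff's theorem in
$L^2([0,T],\HH)$. The shortest earlier route we know applies Feldman's lemma directly to
\eqref{eq:TK} and then uses that contractions which converge weakly to a unitary operator
converge strongly; compare \cite{Ca}, \cite{ENZ} and \cite[Section 11.7]{JL}. That route
is short only because it quotes Kato's theorem, and with it Chernoff's, as well as
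Feldman's lemma.

We keep from these papers the plan of treating real times first, the use of Vitali's
theorem, and the use of unitarity of the limit. Both halves of the plan become simpler.
\begin{itemize}
\item For $F(\tau)=e^{-\tau A/2}e^{-\tau B}e^{-\tau A/2}$ the operators $(I-F(\tau))/\tau$
\emph{increase} as $\tau$ decreases, although $A$ and $B$ need not commute
(Lemma~\ref{lem:mono}). The real-time formula is therefore a case of monotone
convergence, and one only has to compute a quadratic form on a fixed vector.
\item The passage to imaginary times is one application of Cauchy's theorem to a scalar
function (Lemma~\ref{lem:arc}). It replaces Feldman's lemma and all weak convergence in
spaces of vector-valued functions.
\end{itemize}
We have not found these two observations in the literature on product formulas, although
the property of positive harmonic functions behind the first is classical. The remaining
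ingredients are known. Lemma~\ref{lem:res} is a special case of the monotone convergence
theorem for forms \cite{KaB,Si78}, and we include its short proof. Monotonicity assumptions
on the \emph{separate} factors occur in Kato's earlier paper \cite{Ka74}. That the spectral
theorem can replace Chernoff's estimate for self-adjoint contractions is standard, see
for instance \cite[Section 1]{Za}.

Section~2 states the theorem and lists the tools. Section~3 contains the whole proof, and
Section~4 extends it to holomorphic Kato functions.

\section{The main result}

Inner products are linear in the first argument. For $u\in\HH$ put
\[
\cc[u]:=\|A^{1/2}u\|^2+\|B^{1/2}u\|^2\in[0,\infty],
\]
where a norm is read as $\infty$ if $u$ is outside the domain of the operator in it. If
$\cc$ is finite on a dense set, the form sum $C=A\dotplus B$ is the self-adjoint operator
associated with this closed form. The following is \cite[Theorem 2.1]{EN}.

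\begin{theorem}\label{thm:main}
Suppose that the non-negative self-adjoint operators $A$ and $B$ in $\HH$ have a densely
defined form sum $C$. Then, for all $h\in\HH$ and $T>0$,
\begin{equation}\label{eq:main1}
\lim_{n\to\infty}\int_{-T}^T\big\|\big(e^{-itA/n}e^{-itB/n}\big)^nh-e^{-itC}h\big\|^2dt=0
\end{equation}
and
\begin{equation}\label{eq:main2}
\lim_{n\to\infty}\int_{-T}^T
\big\|\big(e^{-itA/2n}e^{-itB/n}e^{-itA/2n}\big)^nh-e^{-itC}h\big\|^2dt=0 .
\end{equation}
\end{theorem}

\begin{remark}
Separability of $\HH$ is not needed. Besides the spectral theorem, elementary facts on
bounded operators and Cauchy's theorem, we use two textbook results on scalar functions.
\begin{enumerate}
\item[(i)] \emph{Poisson's formula.} If $p$ is bounded and continuous on $\overline{\Cr}$
and harmonic in $\Cr$, then
$p(\tau)=\frac{\tau}{\pi}\int_\R(\tau^2+t^2)^{-1}p(it)\,dt$ for $\tau>0$.
\item[(ii)] \emph{Vitali's theorem.} A locally uniformly bounded sequence of holomorphic
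functions in $\Cr$ which tends to zero on $(0,\infty)$ tends to zero everywhere in $\Cr$.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm:main}}

The first lemma reduces the problem to real times.

\begin{lemma}\label{lem:arc}
Let $\Phi_n$ be contraction-valued holomorphic functions in $\Cr$ such that
$\Phi_n(it):=\slim_{\epsilon\to+0}\Phi_n(\epsilon+it)$ exists for a.e.\ $t\in\R$. If
$\Phi_n(s)\to e^{-sC}$ weakly for every $s>0$, then
\[
\lim_{n\to\infty}\int_{-T}^T\|\Phi_n(it)h-e^{-itC}h\|^2dt=0,\qquad h\in\HH,\quad T>0.
\]
\end{lemma}

\begin{proof}
All operators involved are contractions, so by density we may assume that $h$ lies in the
spectral subspace of $C$ for a bounded interval $[0,L]$. Then $e^{zC}h$ is an entire
function of $z$, and
\[
\varphi_n(z):=\|h\|^2-\big(\Phi_n(z)h,e^{\bar zC}h\big)
\]
is holomorphic in $\Cr$ with $|\varphi_n(z)|\le2e^{L\re z}\|h\|^2$. For $s>0$ we have
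$\varphi_n(s)\to\|h\|^2-(e^{-sC}h,e^{sC}h)=0$. By Vitali's theorem, $\varphi_n\to0$
everywhere in $\Cr$.

Now expand the square, use $\|\Phi_n(it)h\|\le\|h\|=\|e^{-itC}h\|$, and deform the segment
$[-iT,iT]$ into a semicircle:
\begin{align*}
\int_{-T}^T\|\Phi_n(it)h-e^{-itC}h\|^2dt
&\le2\re\int_{-T}^T\varphi_n(it)\,dt\\
&=2T\re\int_{-\pi/2}^{\pi/2}\varphi_n(Te^{i\theta})\,e^{i\theta}\,d\theta .
\end{align*}
(Apply Cauchy's theorem to $\varphi_n(\cdot+\epsilon)$ and let $\epsilon\to+0$.) The last
integral tends to zero by bounded convergence.
\end{proof}

To treat real times we put
\[
F(z):=e^{-zA/2}e^{-zB}e^{-zA/2},\qquad S_\tau:=\frac{I-F(\tau)}{\tau},\quad\tau>0 .
\]
The function $F$ is contraction-valued, holomorphic in $\Cr$ and strongly continuous on
$\overline{\Cr}$, and $0\le F(\tau)\le I$.

\begin{lemma}\label{lem:mono}
For every $u\in\HH$ one has $(S_\tau u,u)\uparrow\cc[u]$ as $\tau\downarrow0$.
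\end{lemma}

\begin{proof}
The bounded harmonic function $p(z):=\re\,(u-F(z)u,u)$ is non-negative. Monotonicity is
therefore visible from Poisson's formula,
\[
(S_\tau u,u)=\frac{p(\tau)}{\tau}=\frac1\pi\int_\R\frac{p(it)}{\tau^2+t^2}\,dt .
\]
To find the limit, let $A_\tau:=(I-e^{-\tau A})/\tau$ and $B_\tau:=(I-e^{-\tau B})/\tau$,
so that
\begin{equation}\label{eq:split}
(S_\tau u,u)=\|A_\tau^{1/2}u\|^2+\|B_\tau^{1/2}e^{-\tau A/2}u\|^2 .
\end{equation}
By the spectral theorem, $\|A_\tau^{1/2}u\|\to\|A^{1/2}u\|$ and
$\|B_\tau^{1/2}u\|\to\|B^{1/2}u\|$ in $[0,\infty]$. This settles the case
$u\notin\dom(A^{1/2})$. For $u\in\dom(A^{1/2})$ the factor $e^{-\tau A/2}$ in
\eqref{eq:split} does not affect the limit. Indeed, $\|B_\tau\|\le1/\tau$ gives
\begin{equation}\label{eq:drop}
\|B_\tau^{1/2}(I-e^{-\tau A/2})u\|^2
\le\int_{[0,\infty)}\frac{(1-e^{-\tau\lambda/2})^2}{\tau}\,d(E_A(\lambda)u,u)\to0,
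\end{equation}
where $E_A$ is the spectral measure of $A$, because the integrand is at most $\lambda$ and
tends to zero.
\end{proof}

\begin{lemma}\label{lem:res}
Let $S_\tau\ge0$ be any bounded operators with $(S_\tau u,u)\uparrow\cc[u]$ as
$\tau\downarrow0$ for every $u\in\HH$. Then $(I+S_\tau)^{-1}\to(I+C)^{-1}$ strongly.
\end{lemma}

\begin{proof}
Fix $h\in\HH$. The positive operators $(I+S_\tau)^{-1}$ decrease as $\tau\downarrow0$, so
$u_\tau:=(I+S_\tau)^{-1}h$ converges in norm to some $u$. Completing the square shows that
$u_\tau$ and $(I+C)^{-1}h$ are the unique minimizers of
\[
J_\tau(v):=\|v-h\|^2+(S_\tau v,v)\quad\text{and}\quad J(v):=\|v-h\|^2+\cc[v],
\]
respectively. For $\tau\le\sigma$ and any $v\in\HH$,
\[
J_\sigma(u_\tau)\le J_\tau(u_\tau)\le J_\tau(v)\le J(v).
\]
Letting first $\tau\to+0$ and then $\sigma\to+0$ gives $J(u)\le J(v)$. Hence
$u=(I+C)^{-1}h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
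Fix $s>0$. By Weierstrass' theorem, $e^{-s\lambda}$ is a uniform limit on $[0,\infty)$ of
polynomials in $(1+\lambda)^{-1}$. Lemmas \ref{lem:mono} and \ref{lem:res} thus give
$e^{-sS_\tau}\to e^{-sC}$ strongly. Take $\tau=s/n$, so that $sS_\tau=n(I-F(\tau))$. Both
$y^n-e^{-n(1-y)}$ and $y^{n-1}-y^n$ tend to zero uniformly on $[0,1]$, and
$0\le F(\tau)\le I$. Therefore
\begin{equation}\label{eq:real}
\slim_{n\to\infty}F(s/n)^n=\slim_{n\to\infty}F(s/n)^{n-1}=e^{-sC}.
\end{equation}
The operators
\[
\big(e^{-\tau A}e^{-\tau B}\big)^n=e^{-\tau A/2}F(\tau)^{n-1}e^{-\tau A/2}e^{-\tau B},
\qquad\tau=s/n,
\]
have the same strong limit, since the outer factors tend strongly to $I$. Now
Lemma~\ref{lem:arc} gives \eqref{eq:main1} with $\Phi_n(z)=(e^{-zA/n}e^{-zB/n})^n$, and
\eqref{eq:main2} with $\Phi_n(z)=F(z/n)^n$.
\end{proof}

\section{A generalization}

A \emph{holomorphic Kato function} is a holomorphic function $f$ in $\Cr$ such that
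$|f|\le1$, $f(x)\ge0$ for $x>0$, and $(1-f(x))/x\to1$ as $x\to+0$. We put $f(0):=1$ and
write $f(iy):=\lim_{x\to+0}f(x+iy)$ where this limit exists. The next statement is
\cite[Theorem 4.1]{EN}. It needs one additional inequality, because $f$ may have zeros and
then $f^{1/2}$ need not be holomorphic.

\begin{theorem}\label{thm:gen}
Let $A$, $B$, $C$ be as in Theorem \ref{thm:main}, and let $f$, $g$ be holomorphic Kato
functions whose boundary values $f(iy)$, $g(iy)$ exist for every $y\in\R$. Then, for all
$h\in\HH$ and $T>0$,
\[
\lim_{n\to\infty}\int_{-T}^T\big\|\big(f(itA/n)g(itB/n)\big)^nh-e^{-itC}h\big\|^2dt=0 .
\]
\end{theorem}

\begin{proof}
This time let
\[
A_\tau:=\frac{I-f(\tau A)}{\tau},\qquad B_\tau:=\frac{I-g(\tau B)}{\tau},\qquad
K_\tau:=f(\tau A)^{1/2},
\]
\[
F(\tau):=K_\tau g(\tau B)K_\tau,\qquad
S_\tau:=\frac{I-F(\tau)}{\tau}=A_\tau+K_\tau B_\tau K_\tau .
\]
Poisson's formula for $1-\re f(\cdot+\epsilon)$ shows that $(1-f(x+\epsilon))/x$ is
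non-increasing in $x>0$. Letting $\epsilon\to+0$, we find that
$(1-f(\tau\lambda))/\tau\uparrow\lambda$ as $\tau\downarrow0$ for each $\lambda\ge0$, and
likewise for $g$. So Lemma~\ref{lem:res} applies to $A_\tau+B_\tau$.

Put $M:=I+S_\tau$ and $N:=I+A_\tau+B_\tau$. The positive contraction $K_\tau$ commutes with
$A_\tau$, so $M\ge K_\tau NK_\tau$. This says $\|N^{1/2}K_\tau M^{-1/2}\|\le1$, and passing
to the adjoint gives $K_\tau M^{-1}K_\tau\le N^{-1}$. Let $u_\tau:=(I+S_\tau)^{-1}h$ and
$u:=(I+C)^{-1}h$. Since $K_\tau h\to h$, $\|M^{-1}\|\le1$ and $N^{-1}h\to u$, we obtain
\begin{equation}\label{eq:limsup}
\limsup_{\tau\to+0}\,(h,u_\tau)\le(h,u)=\|u\|^2+\cc[u].
\end{equation}
Moreover, $(S_\tau u,u)\to\cc[u]$. This follows as in \eqref{eq:split} and
\eqref{eq:drop}, with $K_\tau$ in place of $e^{-\tau A/2}$; the integrand is now
$\tau^{-1}(1-f(\tau\lambda)^{1/2})^2\le\lambda(1-f(\tau\lambda))$. Finally,
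\begin{align*}
\|u_\tau-u\|^2&\le\big(M(u_\tau-u),u_\tau-u\big)\\
&=(h,u_\tau)-2(h,u)+\|u\|^2+(S_\tau u,u),
\end{align*}
so \eqref{eq:limsup} yields $u_\tau\to u$.

This strong resolvent convergence implies \eqref{eq:real} exactly as before. Put
$\Phi_n(z):=(f(zA/n)g(zB/n))^n$. For $s>0$ and $\tau=s/n$,
\[
\Phi_n(s)=K_\tau F(\tau)^{n-1}K_\tau\,g(\tau B)\to e^{-sC}\quad\text{strongly}.
\]
By the spectral theorem and bounded convergence, $\Phi_n$ is holomorphic and
contraction-valued in $\Cr$, and its strong boundary values are
$(f(itA/n)g(itB/n))^n$. Lemma~\ref{lem:arc} completes the proof.
\end{proof}

\begin{remark}
If $\HH$ is separable, the assumption on boundary values can be dropped. By Fatou's
theorem, $f(iy)$ exists for $y$ outside a Borel null set $Z$, and $0\notin Z$. Choose a
finite measure $\mu$ with the same null sets as $E_A$. Fubini's theorem gives
$\mu(\{\lambda:t\lambda\in Z\})=0$ for a.e.\ $t$. For these $t$ the operator $f(itA)$ is
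well defined and equals $\slim_{\epsilon\to+0}f((\epsilon+it)A)$. The same holds for $g$
and $B$, which is all that Lemma~\ref{lem:arc} requires.
\end{remark}

\end{document}
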